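# A short proof that local systems with quasi-unipotent monodromy at infinity are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esnault and Kerz proved that, on a normal complex variety, the representations of the fundamental group with quasi-unipotent monodromy at infinity are Zariski dense. We give a shorter and more elementary proof, valid for every linear algebraic group. We show that, without leaving a given Zariski open set of representations, one can raise all monodromies at infinity to the $n$-th power, for every $n$ in an arithmetic progression. Density then follows from Chevalley's theorem on constructible sets.

## 1. Introduction

Let $X$ be a normal irreducible complex variety. Its fundamental group $\Pi=\pi_1(X(\mathbb C),x)$ is finitely generated. Let $\overline X$ be any normal compactification, and let $D_1,\dots,D_s$ be the components of $\overline X\setminus X$ of codimension one in $\overline X$.

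A general point of $D_i$ is the centre of a polydisc $B_i\subset\overline X(\mathbb C)$, with coordinates $(z,z')$, such that $B_i\setminus X=\{z=0\}$. Let $t_i\in\Pi$ be a small loop around $z=0$, joined to $x$ by a path. Its conjugacy class depends only on $D_i$.

Let $G\subset \mathrm{GL}_r(\mathbb C)$ be a linear algebraic group, not necessarily connected or reductive. An element of $G$ is *quasi-unipotent* if its eigenvalues are roots of unity. The set $\mathrm{Hom}(\Pi,G)$ is an affine algebraic set.

**Theorem 1** (Esnault–Kerz [EK, Theorems 1.3 and 3.2]). *The representations $\rho$ for which $\rho(t_1),\dots,\rho(t_s)$ are quasi-unipotent are Zariski dense in $\mathrm{Hom}(\Pi,G)$.*

### Previous proofs

I know of two approaches.

1. Esnault and Kerz [EK] (see also [E, §6.3]) spread the representation scheme out over a ring of finite type over $\mathbb Z$ and map it to a space of characteristic polynomials. They choose closed points by generic flatness and generic smoothness, and let a Galois group act on the completed local rings. An argument of de Jong shows that a Frobenius fixed-point scheme is finite and flat over the base. They then lift a point by going-down.

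2. For $\mathrm{GL}_r$, Bakker and Brunebarbe found a proof using the Riemann–Hilbert correspondence and transcendence theory, as reported in [EK]. Budur, Lerer and Wang [BLW] obtained a related result independently. Bakker, Brunebarbe and Tsimerman [BBT, Theorem 1.11] extend the density statement to absolute $\overline{\mathbb Q}$-constructible sets. They use moduli of logarithmic connections and the Gelfond–Schneider and Ax–Schanuel theorems; see also the survey [Ba, §3].

### What is new

The contribution of this note is a proof of Theorem 1 through the following statement, which I have not found in the literature.

**Theorem 2.** *Let $U\subset\mathrm{Hom}(\Pi,G)$ be Zariski open and let $\rho\in U$. There is an integer $N\ge1$ such that, for every integer $n\equiv1\pmod N$, there exists $\rho_n\in U$ with $\rho_n(t_i)$ conjugate in $G$ to $\rho(t_i)^n$ for all $i$.*

The proof twists the single representation $\rho$, and $\rho$ may be any point of $U$. It needs no integral model of the representation scheme, no flatness or smoothness, no deformation rings, no fixed-point argument and no transcendence theorem.

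The whole argument is in §§2–3. It shares one classical input with [EK]: the Galois group acts on loops at infinity through the cyclotomic character. In §4 we prove this too, from the Riemann existence theorem. In §5 we show that the same argument gives the extension to special loci in [EK] and controls Jordan forms.

The idea of deducing quasi-unipotence from the cyclotomic character is Grothendieck's [ST, Appendix]. Applying it to the stabilizer of a residual representation is due to Esnault and Kerz, who also studied the Galois action on $p$-adic characters in [EK2]. The $p$-adic embedding in §3 is a standard device going back to Lech [L] and Cassels [C].

## 2. Theorem 2 implies Theorem 1

Let $U\subset \mathrm{Hom}(\Pi,G)$ be nonempty and Zariski open. By Chevalley's theorem, the image $E$ of the morphism

$$U\times G^s\to G^s,\qquad (\rho',a_1,\dots,a_s)\mapsto \big(a_i\,\rho'(t_i)\,a_i^{-1}\big)_{i}$$

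is constructible. We must find a tuple of quasi-unipotent elements in $E$.

Pick $\rho\in U$ and put $g=(\rho(t_1),\dots,\rho(t_s))$. Let $H\subset G^s$ be the Zariski closure of the cyclic group generated by $g$. By Theorem 2, $E$ contains $g^n$ for all $n\equiv 1 \pmod N$. Hence the $N$ closed sets $g^j\cdot\overline{E\cap H}$, for $0\le j<N$, cover $H$. So the constructible set $E\cap H$ has the same dimension as $H$, and therefore contains a nonempty open subset of $H$.

The group $H$ is commutative, so it is the direct product of a finite group, a torus and a unipotent group [Bo, 4.7 and §8]. Torsion points are dense in a torus, so quasi-unipotent tuples are dense in $H$. One of them therefore lies in $E$. ∎

## 3. Proof of Theorem 2

Let $\widehat\Pi$ be the profinite completion of $\Pi$. We write $t_i$ also for the image of $t_i$ in $\widehat\Pi$. The following classical fact is often called the branch cycle lemma (cf. [F]). It is proved in §4.

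**Lemma 3.** *There are a group $\Gamma$, acting on $\widehat\Pi$ by continuous automorphisms, and a homomorphism $\chi:\Gamma\to\widehat{\mathbb Z}^\times$ with image of finite index, such that $\gamma(t_i)$ is conjugate in $\widehat\Pi$ to $t_i^{\chi(\gamma)}$ for all $\gamma\in\Gamma$ and all $i$.*

**Step 1: make $\rho$ $p$-adic.** As coordinates on $\mathrm{Hom}(\Pi,G)$, use the matrix entries of the images of a finite generating set of $\Pi$ closed under inversion. Choose a polynomial $P$ in these coordinates with $P(\rho)=1$ that vanishes on $\mathrm{Hom}(\Pi,G)\setminus U$. Let $S\subset\mathbb C$ be the finite set consisting of the coefficients of $P$ and the coordinates of $\rho$.

By Noether normalization, $\mathbb Q[S]$ is integral over a polynomial subring $\mathbb Q[y_1,\dots,y_b]$. For a large prime $p$, the elements of $S$ are then integral over $\mathbb Z_{(p)}[y_1,\dots,y_b]$. As $\mathbb Z_p$ is uncountable, we can send the $y_j$ to algebraically independent elements of $\mathbb Z_p$. This extends to a field isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$, by which we identify the two fields.

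Now $S$ lies in the ring of integers $\mathcal O$ of a finite extension of $\mathbb Q_p$. Let $\mathfrak m$ be its maximal ideal and $k$ its finite residue field. The group $K=G\cap\mathrm{GL}_r(\mathcal O)$ is cut out of $\mathrm{GL}_r(\mathcal O)$ by polynomial equations, so it is closed, hence profinite. Thus $\rho:\Pi\to K$ extends to a continuous homomorphism $\widehat\rho:\widehat\Pi\to K$.

**Step 2: twist $\rho$.** Since $\Pi$ is finitely generated, there are only finitely many continuous homomorphisms $\widehat\Pi\to\mathrm{GL}_r(k)$. So the stabilizer $\Gamma'\subset\Gamma$ of $\widehat\rho \bmod\mathfrak m$ has finite index. For $\gamma\in\Gamma'$ put

$$\rho^\gamma=(\widehat\rho\circ\gamma)|_\Pi:\ \Pi\to K\subset G .$$

Then $\rho^\gamma\equiv\rho \pmod{\mathfrak m}$, so $P(\rho^\gamma)\equiv 1\pmod{\mathfrak m}$. Hence $\rho^\gamma\in U$. By Lemma 3, $\rho^\gamma(t_i)$ is conjugate in $K$ to $\rho(t_i)^{\chi(\gamma)}$.

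**Step 3: choose the exponent.** The subgroup $\chi(\Gamma')\subset\widehat{\mathbb Z}^\times$ has finite index $d$, so it contains all $d$-th powers. Put

$$m=p\cdot|\mathrm{GL}_r(k)|,\qquad N=md^2,$$

and let $n\equiv1\pmod N$. For each prime $\ell\mid m$ we have $|n-1|_\ell<|d|_\ell^2$. By Hensel's lemma, $n$ is a $d$-th power in $\mathbb Z_\ell^\times$.

Define $c\in\widehat{\mathbb Z}^\times$ by $c_\ell=n$ for $\ell\mid m$ and $c_\ell=1$ otherwise. Then $c$ is a $d$-th power, so $c=\chi(\gamma)$ for some $\gamma\in\Gamma'$. The order of each group $\mathrm{GL}_r(\mathcal O/\mathfrak m^j)$ divides a power of $m$, and $c\equiv n$ modulo every power of $m$. Hence $a^c=a^n$ for all $a\in K$, and we may take $\rho_n=\rho^\gamma$. ∎

## 4. Proof of the branch cycle lemma

This section is standard and is included to make the proof self-contained. We use the Riemann existence theorem [SGA1, XII.5.1]: finite étale covers of $X$ are equivalent to finite topological covers of $X(\mathbb C)$.

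**The group $\Gamma$.** Let $L=\mathbb C(X)$. Let $\Omega$ be the union of the function fields of the connected finite covers of $X(\mathbb C)$, viewed as fields of meromorphic functions on the universal cover. Then $\mathrm{Gal}(\Omega/L)=\widehat\Pi$. Since $X$ is normal, $\Omega$ also has an algebraic description. Inside an algebraic closure $\overline L$, it is the union of the finite extensions of $L$ in which the normalization of $X$ is étale over $X$ [SGA1, V.8.2].

Choose a finitely generated field $F\subset\mathbb C$ over which $\overline X$, $X$ and the $D_i$ are defined. Each $\sigma\in\mathrm{Aut}(\mathbb C/F)$ acts on the scheme $\overline X$ through the coefficients, preserving $X$ and each $D_i$. So $\sigma$ acts on $L$ and preserves each valuation $\mathrm{ord}_{D_i}$. By the algebraic description of $\Omega$, every extension of $\sigma$ to $\overline L$ preserves $\Omega$.

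Let $\Gamma$ be the group of all automorphisms of $\Omega$ obtained in this way. There is an exact sequence

$$1\to\widehat\Pi\to\Gamma\to\mathrm{Aut}(\mathbb C/F)\to1 .$$

Each $\gamma\in\Gamma$ acts on $\widehat\Pi$ by conjugation. This automorphism is continuous, because $\gamma$ permutes the finite subextensions of $\Omega/L$.

Define $\chi$ by $\gamma(\zeta)=\zeta^{\chi(\gamma)}$ for all roots of unity $\zeta$. Its image is $\mathrm{Gal}(F(\mu_\infty)/F)$, which has index $[F\cap\mathbb Q(\mu_\infty):\mathbb Q]$ in $\widehat{\mathbb Z}^\times$. This index is finite since $F$ is finitely generated.

**The action of a loop.** Fix $i$ and write $D,B,t$ for $D_i,B_i,t_i$. Continue $f\in\Omega^\times$ along the chosen path to $B$. For some $e\geq 1$ it becomes a meromorphic function of $(z^{1/e},z')$ on $z\ne0$.

After multiplication by a suitable nonzero element of the local ring of $\overline X$ at the centre of $B$, the function $f$ is integral over that ring. It is then bounded near the centre, so it extends holomorphically across $z^{1/e}=0$. Therefore every $f\in\Omega^\times$ has a Puiseux expansion

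$$f=\sum_{q}a_q(z')\,z^q,$$

where the exponents $q\in\frac1e\mathbb Z$ are bounded below and the $a_q$ are germs of meromorphic functions.

The least exponent that occurs defines a valuation $w$ on $\Omega$ extending $\mathrm{ord}_D$. Let $\mathfrak m_w$ be its maximal ideal, and put $\varepsilon(f)=\exp(2\pi\sqrt{-1}\,w(f))$, a root of unity. The loop $t$ multiplies $z^q$ by $\exp(2\pi\sqrt{-1}\,q)$. (The opposite convention replaces $t$ by $t^{-1}$ and does not affect the lemma.) Comparing leading terms gives

$$t^c(f)/f\equiv\varepsilon(f)^c\pmod{\mathfrak m_w}\tag{1}$$

for $c\in\mathbb Z$. Both sides are locally constant in $c\in\widehat{\mathbb Z}$, so (1) holds for all $c\in\widehat{\mathbb Z}$.

**Conjugating the loop.** Let $\gamma\in\Gamma$ and $c=\chi(\gamma)$. The valuation $w\circ\gamma$ also extends $\mathrm{ord}_D$. A Galois group acts transitively on the extensions of a valuation [N, II.9.1]. So after multiplying $\gamma$ by an element of $\widehat\Pi$, we may assume $w\circ\gamma=w$. This changes neither $c$ nor the conjugacy class of $\gamma t\gamma^{-1}$ in $\widehat\Pi$.

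Write (1) for $\gamma^{-1}(f)$ with exponent $1$, and apply $\gamma$. We obtain

$$(\gamma t\gamma^{-1})(f)/f\equiv\gamma(\varepsilon(f))=\varepsilon(f)^c\equiv t^c(f)/f\pmod{\mathfrak m_w}.$$

Put $\tau=\gamma t\gamma^{-1}t^{-c}\in\widehat\Pi$. Substituting $f=t^{-c}(h)$ shows that $\tau(h)/h\equiv1\pmod{\mathfrak m_w}$ for all $h\in\Omega^\times$.

On each finite Galois subextension of $\Omega/L$, the map $\tau$ is $L$-linear of finite order. So it is diagonalizable, with roots of unity as eigenvalues. Since $\mathbb C\cap\mathfrak m_w=0$, the congruence forces every eigenvalue to be $1$. Hence $\tau=1$, that is, $\gamma t\gamma^{-1}=t^{\chi(\gamma)}$. ∎

This completes the proof of Theorem 1.

## 5. Two complements

### Special loci

Enlarge $F$ so that $x$ is defined over it. Then $\mathrm{Gal}(\overline F/F)$ acts on $\widehat\Pi$. Up to an inner automorphism, each element acts as any of its lifts to the group $\Gamma$ of §4 does. So Lemma 3 also holds for $\mathrm{Gal}(\overline F/F)$.

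Let $\wp$ be the quotient map from $\mathrm{Hom}(\Pi,\mathrm{GL}_r)$ to the character variety. Following [EK, Definition 5.1], a locally closed subset $Z$ of the character variety is *special* if there are a finitely generated ring $R\subset\mathbb C$ and a locally closed subscheme $\mathcal Z$ of the representation scheme over $R$ such that:

- $\wp(\mathcal Z(\mathbb C))$ is a dense subset of $Z$;
- the completion of $\mathcal Z$ at each closed point is stable under an open subgroup of $\mathrm{Gal}(\overline F/F)$.

**Proposition 4** ([EK, Theorem 5.2]). *The points with quasi-unipotent monodromy at infinity are Zariski dense in every special $Z$.*

*Proof.* Let $V\subset Z$ be nonempty and open. Put $U=\mathcal Z(\mathbb C)\cap\wp^{-1}(V)$, which is nonempty, and pick $\rho\in U$. The argument of §2 applies to locally closed sets, so it suffices to prove the conclusion of Theorem 2 for this $U$.

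In Step 1, take $P$ with $P(\rho)=1$ vanishing on $\mathcal Z(\mathbb C)\setminus U$. Choose a finitely generated ring $A$ with $R\subset A\subset\mathbb C$ and $\rho\in\mathcal Z(A)$, and add its generators to $S$. Then $\rho\in\mathcal Z(\mathcal O)$. This point factors through the completion of $\mathcal Z$ at the closed point determined by $\rho\bmod\mathfrak m$.

In Step 2, use $\mathrm{Gal}(\overline F/F)$ as $\Gamma$, and intersect $\Gamma'$ with an open subgroup that stabilizes this completion. Then $\rho^\gamma\in\mathcal Z(\mathcal O)$ and $P(\rho^\gamma)\ne0$, so $\rho^\gamma\in U$. Step 3 is unchanged. ∎

### Jordan forms and relations among eigenvalues

**Proposition 5.** *Let $U\subset\mathrm{Hom}(\Pi,G)$ be Zariski open and let $\rho\in U$. Let $\lambda=(\lambda_1,\dots,\lambda_{rs})$ list the eigenvalues of $\rho(t_1),\dots,\rho(t_s)$. There exist $\rho'\in U$ and roots of unity $\zeta_1,\dots,\zeta_{rs}$ such that:*

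1. *the Jordan forms of the $\rho'(t_i)$ are those of the $\rho(t_i)$ with each $\lambda_j$ replaced by $\zeta_j$;*
2. *$\zeta_j=\zeta_l$ if and only if $\lambda_j=\lambda_l$;*
3. *if $a_j\in\mathbb Z$ and $\prod\lambda_j^{a_j}$ is a root of unity, then $\prod\zeta_j^{a_j}=\prod\lambda_j^{a_j}$.*

*Proof.* Let $T\subset(\mathbb C^\times)^{rs}$ be the Zariski closure of the group generated by $\lambda$, and let $T_1$ be the component of $T$ containing $\lambda$. A character that sends $\lambda$ to a root of unity has finite image on $T$, so it is constant on $T_1$. Thus condition 3 holds for every $\zeta\in T_1$, and condition 2 defines a nonempty open subset of $T_1$.

Let $E'$ be the set of $\zeta\in T_1$ for which condition 1 holds for some $\rho'\in U$. It is constructible by Chevalley's theorem. Take $N\geq 2$ as in Theorem 2 and divisible by the number of components of $T$. For $n\neq0$, the $n$-th power of an invertible Jordan block is conjugate to a Jordan block of the same size. So $E'$ contains $\lambda^n$ for all $n\equiv1\pmod N$.

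As in §2, it follows that $\dim E'=\dim T$. Hence $E'$ contains a dense open subset of the irreducible variety $T_1$. Torsion points are dense in $T$, hence in $T_1$, so one of them satisfies all three conditions. ∎

In particular, those $\rho(t_i)$ that are already quasi-unipotent can be kept unchanged up to conjugacy in $\mathrm{GL}_r(\mathbb C)$.

## References

[Ba] B. Bakker, *Non-abelian Hodge theory for non-proper varieties and the linear Shafarevich conjecture*, arXiv:2603.23467.

[BBT] B. Bakker, Y. Brunebarbe, J. Tsimerman, *The linear Shafarevich conjecture for quasiprojective varieties and algebraicity of Shafarevich morphisms*, arXiv:2408.16441.

[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

[BLW] N. Budur, L. A. Lerer, H. Wang, *Absolute sets of rigid local systems*, Ann. Inst. Fourier 73 (2023), 829–872.

[C] J. W. S. Cassels, *An embedding theorem for fields*, Bull. Austral. Math. Soc. 14 (1976), 193–198.

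[E] H. Esnault, *Lectures on Local Systems in Algebraic-Arithmetic Geometry*, arXiv:2303.05773.

[EK] H. Esnault, M. Kerz, *Local systems with quasi-unipotent monodromy at infinity are dense*, Israel J. Math. 257 (2023); arXiv:2101.00487.

[EK2] H. Esnault, M. Kerz, *Arithmetic subspaces of moduli spaces of rank one local systems*, arXiv:1902.02961.

[F] M. Fried, *Fields of definition of function fields and Hurwitz families – groups as Galois groups*, Comm. Algebra 5 (1977), 17–82.

[L] C. Lech, *A note on recurring series*, Ark. Mat. 2 (1953), 417–421.

[N] J. Neukirch, *Algebraic Number Theory*, Grundlehren 322, Springer, 1999.

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Mathematics 224, Springer, 1971.

[ST] J.-P. Serre, J. Tate, *Good reduction of abelian varieties*, Ann. of Math. 88 (1968), 492–517.
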